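\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Iteration for $p$-harmonious functions]{On the rate of convergence of the iteration for $p$-harmonious functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate how fast the iteration of the dynamic programming principle with step size $\eps$ approaches a $p$-harmonious function. For $n<p\le\infty$ the optimal number $C\eps^{-2}\log(1/\delta)$ of iterations gives accuracy $\delta$ in every bounded domain, provided that $\delta$ exceeds a power of $\eps$. The boundary values are Lipschitz if $p<\infty$ and merely bounded if $p=\infty$. For $2<p\le n$ this statement is false and the rate is algebraic. We find its exact exponent when $p<2+2/(n-2)$, which covers all remaining cases in dimension three.
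\end{abstract}

\maketitle

\section{Introduction}

The value of the tug-of-war game with noise in a bounded domain $\Om\subset\R^n$, $n\ge2$, solves the dynamic programming principle (DPP)
\begin{equation}\label{eq:dpp}
u(x)=\frac\alpha2\sup_{B_\eps(x)}u+\frac\alpha2\inf_{B_\eps(x)}u+\beta\fint_{B_\eps(x)}u\,dy,
\end{equation}
where $\alpha=(p-2)/(p+n)$, $\beta=1-\alpha$ and $2\le p\le\infty$. The solutions are the $p$-harmonious functions of \cite{MPR}. Luiro, Parviainen and Saksman \cite{LPS} proved that for $\beta>0$ and bounded Borel boundary values there is a unique solution $u$, and that the iterates $u_{j+1}=Tu_j$ of the right hand side converge to it uniformly. Here $u_j$ is the value of the game stopped after $j$ rounds. Their proof gives no rate and excludes $\beta=0$. The noise does make a power of $T$ a contraction, but the resulting bound for the number of iterations is exponential in $1/\eps$.

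Our aim is to find the true rate. When $p=2$, the error is at most $Ce^{-ct}$ with $t=j\eps^2$, and one might expect the same for all $p$. It turns out that there is a transition at $p=n$. For $\Om\subset B_1$ we prove that
\[
\|u_j-u\|_\infty\le C\begin{cases}
e^{-ct}+(j^{-1}\log j)^{1/2},& p=\infty\quad\text{(Theorem \ref{th:infty})},\\
e^{-ct}+\eps^\kappa,& n<p<\infty\quad\text{(Theorem \ref{th:exp})},\\
t^{-\lambda}(\log t)^{1+\lambda}+\eps^\kappa,& 2<p\le n\quad\text{(Theorem \ref{th:alg})}.
\end{cases}
\]
The first bound holds for all bounded boundary values, with absolute constants. It extends the theorem of \cite{LPS} to $0\le\beta\le1$, uniformly in $\beta$ (Corollary \ref{co:uniform}). The other two are for Lipschitz boundary values, and only the last one needs any regularity of $\Om$. Example \ref{ex:ball} shows that the term $e^{-ct}$ is optimal, and Example \ref{ex:tree} that the first bound needs a term algebraic in $j$. By Theorem \ref{th:slow}, the exponent $\lambda$ cannot exceed $(p-1)/(p-2)$ if the coefficient of $t^{-\lambda}$ is to be independent of the domain. We reach this value for $p<2+2/(n-2)$. Thus in dimensions two and three the decay in $t$ is determined for every $p$, up to logarithms when $2<p\le n$.

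Two questions are left open. For $2+2/(n-2)\le p\le n$ we only obtain $\lambda=p/(2p-4)$. For $2<p<\infty$ we do not know whether the term $\eps^\kappa$ and the Lipschitz assumption can be dropped. They enter because we compare both $u_j$ and $u$ with the $p$-harmonic function.

For $p=\infty$ the proof starts from the patching of small slopes, which comes from \cite{PSSW,CGW}. We compare the patched functions at all dyadic slopes by doubling the variables, a technique applied to the regularity of game values in \cite{LP2}. For $p<\infty$ we turn solutions of divergence form equations into barriers for \eqref{eq:dpp}, by adding a constant source as in \cite{JLM} and taking infima over balls as in \cite{AS}. The rate is then governed by a Poincar\'e inequality with weight $|\nabla U|^{p-2}$, where $U$ is $p$-harmonic. Such inequalities appear in \cite{DS} for equations with a positive source. Ours holds for $p>n$ by the refined Kato inequality, in the form used by Sarsa \cite{Sa}.

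We close with earlier work on related questions. Existence for $\beta=0$ is known \cite{PSSW,LS}. For the game without noise, Peres, Pete and Somersille \cite{PPS} found $\delta$-optimal strategies of expected duration $C_\delta\eps^{-2}$, where $C_\delta$ comes from a limiting argument. Amir, Nazarov and Peres \cite{ANP} showed that on a graph with boundary values and $m$ interior vertices the midrange iteration needs $O(m^2\log(m/\delta))$ sweeps. On an $\eps$-grid, $m^2$ is of order $\eps^{-2n}$. The $\ell^p$-relaxation on graphs is studied in \cite{ANP,GPZ}. Han \cite{Han} proved long-time convergence without a rate for a related game, and Juutinen \cite{Ju} proved decay estimates for the limiting parabolic equation with zero boundary values. A rate in $\eps$ for the walk that follows the gradient of a given $p$-harmonic function is in \cite{LP1}.

\section{Iteration without noise}

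Let $\Om\subset\R^n$ be open and bounded. All functions are defined on the whole of $\R^n$. We write $\M v$ for the right hand side of \eqref{eq:dpp} with $v$ in place of $u$, and set
\[
Tv=\M v\quad\text{in }\Om,\qquad Tv=v\quad\text{in }\R^n\setminus\Om.
\]
The operator $T$ preserves order, maps bounded Borel functions to Borel functions \cite{LPS}, and satisfies $T(av+b)=aTv+b$ for $a,b\in\R$. We may therefore normalize $0\le u_0\le1$. The boundary values are the values of $u_0$ outside $\Om$, and $u_j=T^ju_0$.

\subsection{The estimate}

\begin{theorem}\label{th:infty}
Let $\beta=0$, $\Om\subset B_R(0)$, $\eps\le R$, and let $u_0:\R^n\to[0,1]$ be arbitrary. There is exactly one bounded function $u$ with $u=Tu$ and $u=u_0$ outside $\Om$. It is Borel if $u_0$ is Borel. For $0<\delta\le1/2$,
\[
\|u_j-u\|_\infty\le\delta\quad\text{whenever}\quad j\ge C\Big(\frac{R^2}{\eps^2}+\frac1{\delta^2}\Big)\log\frac1\delta,
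\]
where $C$ is an absolute constant.
\end{theorem}

By scaling we take $\eps=1$ and $R\ge1$. By Tarski's fixed point theorem there is a solution with values in $[0,1]$. Let $u$ be any such solution, and define its slope by
\[
S(x)=\sup_{B_1(x)}u-u(x)=u(x)-\inf_{B_1(x)}u\quad\text{in }\Om,\qquad S=\infty\quad\text{outside }\Om.
\]
For $s>0$ let $H_s=\{S>s\}$. A \emph{chain} is a sequence $x_0,\dots,x_m$ with $|x_i-x_{i-1}|<1$. A step with an endpoint outside $H_s$ changes $u$ by at most $s$. Put
\[
w_s(x)=\sup\{u(x_m)-sm\},
\]
where the supremum is over the chains from $x_0=x$ whose last point, and no other, belongs to $H_s$.

\begin{lemma}\label{le:patch}
We have $w_s=u$ on $H_s$ and $u-6sR\le w_s\le u$ everywhere. If $x\in\Om$ and $\sigma=\max\{S(x),s\}$, then
\[
\sup_{B_1(x)}w_s\ge w_s(x)+\sigma,\qquad \inf_{B_1(x)}w_s\ge w_s(x)-\sigma.
\]
\end{lemma}

\begin{proof}
The first claims follow from the remark on steps, since a straight chain leaves $\Om$ in at most $3R$ steps. By definition,
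\begin{equation}\label{eq:eik}
w_s(x)=\sup_{B_1(x)}w_s-s\quad\text{for }x\notin H_s.
\end{equation}
This gives the bound for the supremum outside $H_s$. For $x\in H_s\cap\Om$ the bound holds because every $y\in B_1(x)$ with $u(y)>u(x)+s$ belongs to $H_s$. For the infimum let $y\in B_1(x)$. If $y\in H_s$, then $w_s(y)=u(y)\ge w_s(x)-S(x)$. Otherwise \eqref{eq:eik} at $y$ gives $w_s(y)\ge w_s(x)-s$.
\end{proof}

In particular $w_s\le Tw_s$, so that
\[
e_s(j):=\sup_{\R^n}(w_s-u_j)\in[0,1]
\]
is nonincreasing in $j$. We reduce this error in two ways.

\begin{lemma}\label{le:steep}
If $s\le1/R$ and $m\ge128/s^2$, then $e_s(j+m)\le\frac12e_s(j)$.
\end{lemma}

\begin{proof}
Let $\lambda=e_s(j)/128$ and $v=w_s+\lambda(w_s+7)^2$. Since $-6\le w_s\le1$ and $\sigma\le1$, Lemma \ref{le:patch} gives $Tv\ge v+\lambda s^2$ in $\Om$. Also $w_s\le v\le w_s+64\lambda$. Hence
\[
\sup(v-u_{i+1})\le\max\{\sup(v-u_i)-\lambda s^2,\ 64\lambda\},
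\]
and so $e_s(j+m)\le(e_s(j)-m\lambda s^2)_++64\lambda=\frac12e_s(j)$.
\end{proof}

The second reduction takes a time that does not depend on the slope.

\begin{lemma}\label{le:flat}
There is an absolute constant $C$ such that for all $s>0$ and $m\ge CR^2$,
\[
e_s(j+m)\le\tfrac12e_s(j)+\tfrac12e_{2s}(j)+88s.
\]
\end{lemma}

\begin{proof}
Write $w=w_s$. Let $8\le\ell\le8R$, $K=s/\ell$, $\mu=s\ell/(128R^2)$, and
\[
\Phi(x,y)=\frac K2|x-y|^2-\frac\mu2|x|^2,\qquad Z_i(x,y)=w(y)-u_i(x)-\Phi(x,y).
\]
Call the pair $(x,y)$ \emph{flat} if the segment $[x,y]$ misses $H_{2s}$. Call $(x',y')$ its \emph{neighbour} if $|x-x'|<1$ and $|y-y'|<1$. We write $r=|x-y|$ and $r'=|x'-y'|$. Flat segments lie in $\Om$, so $\frac\mu2|x'|^2\le s\ell/64$ for the neighbours of a flat pair.

For a flat pair, Lemma \ref{le:patch} gives $w(y)\le w(x)+2s(r+1)$. Maximizing over $r$, we get
\begin{equation}\label{eq:start}
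Z_j(x,y)\le e_s(j)+3s\ell.
\end{equation}
Suppose that a neighbour $(x',y')$ of a flat pair $(x,y)$ is not flat. Choose $z'\in[x',y']\cap H_{2s}$ and $z\in[x,y]$ with $|z-z'|<1$. There are chains $x',x,\dots,z,z'$ and $y',y,\dots,z,z'$ with at most $r+3$ steps and inner points on $[x,y]$. Whether or not $x'\in H_{2s}$, they show that
\[
w(y')\le u(y')\le u(z')+2s(r+3)\le w_{2s}(x')+4s(r+3).
\]
Since $r\le r'+2$, maximizing over $r'$ gives
\[
Z_i(x',y')\le b:=e_{2s}(j)+11s\ell\qquad\text{for }i\ge j.
\]
Let $M_i$ be the larger of $b$ and the supremum of $Z_i$ over flat pairs. Thus $Z_i\le M_i$ at all neighbours of flat pairs. We claim that
\begin{equation}\label{eq:drop}
M_{i+1}\le\max\{b,\ M_i-\mu/8\}\qquad\text{for }i\ge j.
\end{equation}

Let $(x,y)$ be flat. If $r<\ell/2$, pick $y'\in B_1(y)$ with $w(y')\ge w(y)+7s/8$. Replacing $y$ by $y'$ increases $\Phi$ by at most $9s/16$, so $Z_{i+1}(x,y)\le M_{i+1}-s/4$. Such pairs do not affect $M_{i+1}$.

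If $r\ge\ell/2$, put $P=K(y-x)$ and $Q=P+\mu x$, and let $\hat P,\hat Q$ be the corresponding unit vectors. Then $|P|\ge s/2$, $|Q|\ge s/4\ge2K$ and
\[
K|\hat P-\hat Q|^2\le K(4\mu R/s)^2=\mu/8.
\]
For any vectors $a,a'$,
\[
\Phi(x+a',y+a)-\Phi(x,y)=P\cdot a-Q\cdot a'+\frac K2|a-a'|^2-\frac\mu2|a'|^2.
\]
If $|a|\le1$, then $P\cdot a\le|P|-K|a-\hat P|^2$ and $\frac12|a-\hat Q|^2\le|a-\hat P|^2+|\hat P-\hat Q|^2$. The same holds with $P$ and $Q$ interchanged. Therefore
\begin{align*}
\Phi(x+\hat Q,y+a)-\Phi(x,y)&\le|P|-|Q|+\mu/8-\mu/2,\\
\Phi(x-a,y-\hat P)-\Phi(x,y)&\le|Q|-|P|+\mu/8.
\end{align*}
Approximating $\hat Q$ and $\hat P$ from within the open unit ball, we obtain
\begin{align*}
\sup_{B_1(y)}w-\sup_{B_1(x)}u_i&\le M_i+\Phi(x,y)+|P|-|Q|-3\mu/8,\\
\inf_{B_1(y)}w-\inf_{B_1(x)}u_i&\le M_i+\Phi(x,y)+|Q|-|P|+\mu/8.
\end{align*}
As $w\le Tw$, the average of these gives $Z_{i+1}(x,y)\le M_i-\mu/8$. This proves \eqref{eq:drop}.

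The pair $(x,x)$ is flat if $x\notin H_{2s}$, and $w=w_{2s}$ on $H_{2s}$. Hence $e_s(i)\le M_i$, and by \eqref{eq:start} and \eqref{eq:drop},
\[
e_s(j+m)\le\max\{e_{2s}(j),\ e_s(j)-m\mu/8\}+11s\ell.
\]
Let $D=e_s(j)-e_{2s}(j)$. The lemma is trivial if $D<0$, and $D\le12sR$ by Lemma \ref{le:patch}. Choose $\ell=\max\{8,D/(22s)\}$. For $m\ge CR^2$ we have $m\mu/8\ge22s\ell\ge D$, and hence $e_s(j+m)\le e_{2s}(j)+D/2+88s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:infty}]
Let $s_k=2^{-k}\min\{\delta,1/R\}$. By Lemma \ref{le:steep}, we have $e_{s_0}(j_0)\le\delta$ for some $j_0\le C(R^2+\delta^{-2})\log(1/\delta)$. Let $m=\lceil CR^2\rceil$ be as in Lemma \ref{le:flat}. Induction on $l$ gives, for all $k,l\ge0$,
\[
e_{s_k}(j_0+lm)\le\delta+176\sum_{i=1}^ks_i+2^k(3/4)^l.
\]
Take $k=\lceil\log_2(1/\delta)\rceil$ and $l=5k$. Then $u-u_j\le e_{s_k}(j)+6s_kR\le C\delta$ for $j\ge j_0+lm$. We apply this also to $1-u$ and $1-u_0$, and replace $\delta$ by $\delta/C$.

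The estimate holds for every solution with values in $[0,1]$. After an affine normalization we may take a second bounded solution as $u_0$, which proves uniqueness. If $u_0$ is Borel, then $u$ is a limit of Borel functions.
\end{proof}

\subsection{Uniformity and sharpness}

\begin{corollary}\label{co:uniform}
Let $\Om\subset B_R(0)$, $\eps\le R$ and $\delta>0$. There is $J=J(n,R/\eps,\delta)$ such that $\|u_j-u\|_\infty\le\delta$ for all $j\ge J$, all $\beta\in[0,1]$ and all Borel functions $u_0:\R^n\to[0,1]$.
\end{corollary}

\begin{proof}
The error is nonincreasing in $j$. Let $T_0$ be the operator with $\beta=0$, and let $J_0$ be the number of iterations that Theorem \ref{th:infty} requires for accuracy $\delta/4$. We have $\|T^jv-T_0^jv\|_\infty\le j\beta$ for $v=u_0$ and for $v=u$. Thus $\|u_{J_0}-u\|_\infty\le\delta/2+2J_0\beta$, which settles the case $\beta\le\delta/(4J_0)$.

For larger $\beta$ let $D=\|u_j-u\|_\infty$ and $i\ge j$. If $|u_i-u|\le(1-\eta)D$ on $\{x_1\ge a\}$, then $|u_{i+1}-u|\le(1-c_n\beta\eta)D$ on $\{x_1\ge a-\eps/2\}$. Starting from $a=R$ and $\eta=1$, we see that $m=\lceil4R/\eps\rceil$ iterations multiply the error by at most $1-(c_n\beta)^m$.
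\end{proof}

For no $p$ can one do better than $\eps^{-2}\log(1/\delta)$ iterations.

\begin{example}\label{ex:ball}
Let $0\le\beta\le1$, $\Om=B_1$ and $u_0=(1-|x|^2)_+^2$. Then $u=0$, and $u_j(0)\ge(1-C_n\eps^2)^j$ for small $\eps$.
\end{example}

\begin{proof}
Let $x=|x|e\in B_1$ with $|e|=1$, and let $a=1-|x|^2$. Let $h$ be $\pm\eps e$ with probability $\alpha/2$ each, and uniform in $B_\eps$ otherwise. As $u_0$ is radially decreasing, $Tu_0(x)\ge\mathbb E(a+X)_+^2$ with $X=-2x\cdot h-|h|^2$. Since $(a+X)_+^2\ge a^2+2aX+X_+^2$,
\[
Tu_0(x)\ge a^2-2a\eps^2+c_n\eps^2\chi_{\{|x|\ge1/2\}}\ge(1-C_n\eps^2)u_0(x).\qedhere
\]
\end{proof}

Next we show that, with a constant independent of the dimension, Theorem \ref{th:infty} needs some power of $1/\delta$.

\begin{example}\label{ex:tree}
Let $\beta=0$ and $\eps=1$. For every $j$ there are $n$, an open set $\Om\subset B_3\subset\R^n$ and a Borel function $u_0:\R^n\to[0,1]$ with $\|u_j-u\|_\infty\ge(j+2)^{-2}$.
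\end{example}

\begin{proof}
Embed the binary tree of depth $j+1$ in a Euclidean space as follows. If a vertex is entered along a unit vector $e$ (arbitrary for the root), leave it along $\frac12e\pm\frac{\sqrt3}2f$, where $f$ is a new basis vector. Along a simple path, all edges have positive inner products, equal to $1/2$ for consecutive edges. So the images $X_v$ have squared distance $1$, $3$ or at least $5$ when the tree distance is $1$, $2$ or at least $3$. The Gaussian kernel is positive definite, so there are points $Y_v$ with $Y_v\cdot Y_{v'}=8\exp(-|X_v-X_{v'}|^2/16)$. In the three cases, $|Y_v-Y_{v'}|$ is $<1$, $>1$ and $>2$. Take disjoint balls $D_v\subset B_3$ about the points $Y_v$, so small that these inequalities hold for all their points. Let $\Om$ be the union of $D_v$ over the vertices that are not leaves.

Let $k(v)$ be the depth of $v$ plus one. Set $u=0$ at the root and $u=u(v)\pm k(v)$ at the two children of $v$, and let $u=u(v)$ on $D_v$. At a point $z$ outside the balls, let $u(z)$ be the maximum of $u(v)-k(v)$ over the non-leaves $v$ with $\dist(z,D_v)<1$, or $0$ if there are none. Two such vertices have tree distance at most $2$, whence $|u(v)-u(v')|\le k(v)+k(v')-1$. So each of them satisfies
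\[
u(v)-k(v)\le u(z)\le u(v)+k(v)-1.
\]
It follows that $u=Tu$. If $u_0=u-\chi_\Om$, induction gives $u_i\le u-1$ on $D_v$ whenever $v$ has depth at most $j-i$. Thus $\|u_j-u\|_\infty\ge1$. The oscillation of $u_0$ is at most $(j+2)^2$, and we normalize.
\end{proof}

\section{Barriers for the game with noise}

From now on $2<p<\infty$, $\Om\subset B_1$ and $\eps\le1$. We assume that $F:\R^n\to[0,1]$ is $1$-Lipschitz, and that $u_0:\R^n\to[0,1]$ is Borel and equals $F$ outside $\Om$. If $p\le n$, we also assume that $\Om$ has an exterior ball of a fixed radius $r_0$ at each boundary point. Constants depend only on $n$ and $p$, except that those with a prime may depend on $r_0$ when $p\le n$.

Let $d=\dist(\cdot,\R^n\setminus\Om)$ and $\Delta_pv=\dv(|\nabla v|^{p-2}\nabla v)$. Functions in $F+W^{1,p}_0(\Om)$ are extended by $F$. Let $U$ be the $p$-harmonic function in this class, and put $g=|\nabla U|$. For $w\in W_0^{1,p}(\Om)$ set
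\begin{gather*}
\E(w)=\int_\Om g^{p-2}|\nabla w|^2,\qquad \PP(w)=\int_\Om|\nabla w|^p,\\
H(w)=\frac1p\int_\Om\big(|\nabla(U+w)|^p-g^p\big).
\end{gather*}
The equation for $U$ and the usual vector inequalities for $p\ge2$ give
\begin{equation}\label{eq:equiv}
H(w)\simeq\int_\Om|\nabla(U+w)|^{p-2}\nabla(U+w)\cdot\nabla w\simeq\E(w)+\PP(w).
\end{equation}

We use two known facts about the equation
\begin{equation}\label{eq:pde}
-\Delta_pV=h|\nabla V|^{p-2}+\rho,\qquad|\rho|\le1.
\end{equation}
First, if $h=h(x,V)$ is a bounded Carath\'eodory function, there is a weak solution in $F+W^{1,p}_0(\Om)$, by the Leray--Lions theorem \cite{LL}. Second, if $V$ is a solution in $B_{2r}(x)$ with $r\le1$ and $|V|,|h|\le K$, then by \cite{To} and scaling,
\begin{equation}\label{eq:c1a}
r|\nabla V|+r^{1+a}[\nabla V]_{C^a}\le C\quad\text{in }B_{3r/2}(x),
\end{equation}
where $a\in(0,1)$ and $C$ depend on $n,p,K$.

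Put $\tau=\eps^2/(2p+2n)$ and $\Delta_p^Nv=|\nabla v|^{2-p}\Delta_pv$. If $v\in C^{2,a}(B_\eps(y))$ and $\nabla v(y)\ne0$, then
\begin{equation}\label{eq:taylor}
|\M v(y)-v(y)-\tau\Delta_p^Nv(y)|\le C\eps^{2+a}[D^2v]_{C^a}+C\eps^3\frac{|D^2v(y)|^2}{|\nabla v(y)|}.
\end{equation}
Indeed, let $q(z)$ be the second order Taylor polynomial of $v(y+z)$ and let $\nu=\nabla v(y)/|\nabla v(y)|$. For $|z|\le\eps$,
\[
q(z)-q(\eps\nu)\le-\frac{|\nabla v(y)|}{2\eps}|z-\eps\nu|^2+\eps|D^2v(y)||z-\eps\nu|.
\]
So up to the stated error the supremum is $q(\eps\nu)$, and likewise the infimum is $q(-\eps\nu)$.

Fix $\gamma\in(\frac{p-n}p,\frac{p-n}{p-1})$ if $p>n$, and let $\gamma=1/2$ if $p\le n$.

\begin{lemma}\label{le:bdry}
We have $|U-F|\le C'd^\gamma$, and $|u_j-F|\le C'(d+\eps)^\gamma$ for $j\ge\eps^{-2}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the upper bounds. Fix $x_0\in\Om$ and a nearest point $z\in\partial\Om$. Suppose that $\Psi\ge F-F(z)$ in the $\eps$-neighbourhood of $\Om$, and that $\M\Psi\le\Psi-\eps^2$ in $\Om$. Then $u_j\le F(z)+\Psi+(1-j\eps^2)_+$ in that neighbourhood, by induction. We need such a $\Psi$ with $\Psi(x_0)\le C'(d(x_0)+\eps)^\gamma$.

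Let $p>n$. The function $\phi=|x|^\gamma$ belongs to $W^{1,p}_{\rm loc}$ and satisfies $\Delta_p^N\phi=-c|x|^{\gamma-2}$. Comparison with $F(z)+\phi(\cdot-z)$ gives the bound for $U$. Now take step size $1$. We have $\M\phi\le\phi+1$ everywhere. By \eqref{eq:taylor} there is an integer $k$ such that $\M\phi\le\phi-c|x|^{\gamma-2}$ for $|x|\ge k$. Let
\[
\chi(x)=(4/\alpha)^{2k+1-\lceil2|x|\rceil}.
\]
Then $\M\chi(x)\ge\frac\alpha2\sup_{B_1(x)}\chi\ge2\chi(x)$ for $x\neq0$, and $\chi\ge2$ in $B_k$. Since $\M$ is additive on nondecreasing functions of $|x|$, the function $\psi=\phi-\chi+\chi(0)$ satisfies
\[
\phi\le\psi\le\phi+C,\qquad \M\psi\le\psi-c(1+|x|)^{\gamma-2}\quad\text{for }x\ne0.
\]
We take $\Psi(x)=C\eps^\gamma\psi((x-z)/\eps)$.

Let $p\le n$. We may assume that $\eps$ is small in terms of $r_0$. Let $z_0$ be the midpoint of $z$ and the centre of the exterior ball, and let $\psi=(r_0/2)^{-n}-|x-z_0|^{-n}$. In $\overline\Om$ we have $\Delta_p^N\psi\le-c'$ and $c'|x-z|^2\le\psi\le C'|x-z|$. Put $\eta=(d(x_0)+\eps)^{1/2}$. By \eqref{eq:taylor} and $|x-z|\le\eta+|x-z|^2/\eta$, the function $\Psi=C_1'\psi/\eta+C_2'\eta$ has the required properties. With $\eps=0$ it is a barrier for $U$.
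\end{proof}

Given $\rho\in[\eps,1]$, write $\check V(x)=\inf_{\overline B_\rho(x)}V$. By the lemma,
\begin{equation}\label{eq:layer}
u_j\le\check U+C_0'\rho^\gamma\quad\text{on }\{d\le4\rho\},\quad\text{for }j\ge\eps^{-2}.
\end{equation}
The expansion \eqref{eq:taylor} says nothing at critical points. The constant source in \eqref{eq:pde} keeps the minimum points in the definition of $\check V$ away from them.

\begin{lemma}\label{le:touch}
For each $K$ there are $N\ge1$ and $\rho_0>0$, depending on $n,p,K$, with the following property. Let $0<\rho\le\rho_0$ and $\eps\le\rho^N$. Let $V$ solve \eqref{eq:pde} in $B_{2\rho}(x)$ with $|V|,|h|,\rho|\nabla h|\le K$. If $y$ is a minimum point of $V$ in $\overline B_\rho(x)$, then
\[
\M\check V(x)\le\check V(x)-\tau h(y).
\]
\end{lemma}

\begin{proof}
Let $N_1=2/(p-2)$, $q=p/(p-1)$ and
\[
b(z)=V(y)+\rho^{N_1}(\rho^q-|z-x|^q).
\]
Then $b\le V$ on $\partial B_\rho(x)$ and $|\nabla b|\le2\rho^{N_1}$ in the ball. If $\rho$ is small, $-\Delta_pV\ge\rho/2\ge-\Delta_pb$ in the open set $G=\{|\nabla V|<3\rho^{N_1}\}$. Suppose that $V-b$ has a negative minimum $m$ in $\overline B_\rho(x)$. All the minimum points are interior and lie in $G$. For small $\eta>0$ the set $\{z\in B_\rho(x):V-b<m+\eta\}$ is then compactly contained in $G\cap B_\rho(x)$, which contradicts the weak comparison principle. So $V\ge b$ in the ball. Consequently $y\in\partial B_\rho(x)$ and
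\[
|\nabla V(y)|\ge|\nabla b(y)|\ge\rho^{N_1+1}.
\]

By \eqref{eq:c1a}, there is $N_2$ such that $|\nabla V-\nabla V(y)|\le\frac12|\nabla V(y)|$ in the ball of radius $\rho^{N_2}$ about $y$. There the equation is uniformly elliptic, $V\in W^{2,2}_{\rm loc}$, and
\[
\Delta_p^NV=-h-\rho|\nabla V|^{2-p}.
\]
We regard this as a linear equation, whose coefficients and right hand side have $C^a$ norms bounded by a power of $1/\rho$. After increasing $N_2$, the scale invariant Schauder estimates \cite{GT} bound the $C^{2,a}$ norm of $V$ in the ball of half the radius by a power of $1/\rho$. For large $N$, the error in \eqref{eq:taylor} is therefore at most $\tau\rho^p$. By \eqref{eq:c1a}, $\rho|\nabla V(y)|^{2-p}\ge c\rho^{p-1}\ge\rho^p$. Hence $\M V(y)\le V(y)-\tau h(y)$. Finally, $\check V\le V(\cdot+y-x)$ with equality at $x$.
\end{proof}

\section{Exponential rate for $p>n$}

\begin{theorem}\label{th:exp}
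Let $n<p<\infty$, and let $\Om\subset B_1$ be any open set. There are $C,c,\kappa>0$, depending only on $n$ and $p$, such that
\[
\|u_j-U\|_\infty\le C\big(e^{-cj\eps^2}+\eps^\kappa\big)\quad\text{for all }j.
\]
In particular, $\|u-U\|_\infty\le C\eps^\kappa$ and $\|u_j-u\|_\infty\le2C(e^{-cj\eps^2}+\eps^\kappa)$.
\end{theorem}

The proof rests on the following inequality, whose constant does not depend on $U$.

\begin{lemma}\label{le:poincare}
If $p>n$, then $\int_\Om g^{p-2}w^2\le C\E(w)$ for all $w\in W^{1,p}_0(\Om)$.
\end{lemma}

\begin{proof}
Both sides are continuous in $W^{1,p}$, so let $w\in C_c^\infty(\Om)$. In the open set $\{g>0\}$ the function $U$ is smooth. There put $\nu=\nabla U/g$ and $A=g^{p-2}(I+(p-2)\nu\otimes\nu)$. From $\dv(A\nabla\partial_kU)=0$ we get
\[
\dv(A\nabla\log g)=g^{p-4}\big(|D^2U|^2+(p-4)|\nabla g|^2-2(p-2)U_{\nu\nu}^2\big).
\]
The trace of $D^2U$ on $\nu^\perp$ is $-(p-1)U_{\nu\nu}$, and $\nabla g=D^2U\,\nu$. Thus, as in \cite{Sa},
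\[
|D^2U|^2\ge2|\nabla g|^2+\Big(\frac{(p-1)^2}{n-1}-1\Big)U_{\nu\nu}^2.
\]
Therefore
\begin{align*}
g^{4-p}\dv(A\nabla\log g)&\ge(p-2)\big(|\nabla g|^2-U_{\nu\nu}^2\big)+\frac{(p-1)(p-n)}{n-1}U_{\nu\nu}^2\\
&\ge(p-n)|\nabla g|^2.
\end{align*}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[\eta,\infty)$. Multiply by $g^{p-4}w^2\chi(g)$ and integrate by parts. The term containing $\chi'$ is nonpositive, so
\[
(p-n)\int g^{p-4}|\nabla g|^2w^2\chi(g)\le2(p-1)\int g^{p-3}|\nabla g||w||\nabla w|\chi(g).
\]
By the Cauchy--Schwarz inequality, $\int_{\{g>\eta\}}g^{p-4}|\nabla g|^2w^2\le C\E(w)$. Now apply the ordinary Poincar\'e inequality to $(g^{(p-2)/2}-\eta^{(p-2)/2})_+w$, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Let $\rho$ be small and $\eps\le\rho^N$, with $N$ from Lemma \ref{le:touch}. Let $C_1$ be the constant of Lemma \ref{le:bdry}, and set $V_0=F+\min\{C_1d^\gamma,d/\rho\}$. Define $V_k\in F+W^{1,p}_0(\Om)$ successively by
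\begin{equation}\label{eq:implicit}
-\Delta_pV_k=h_k|\nabla V_k|^{p-2}+\rho,\qquad h_k=(V_{k-1}-V_k)_+.
\end{equation}
More precisely, we solve the equation with $(V_k)_+$ in place of $V_k$ in $h_k$, and note that $V_k\ge U\ge0$ by comparison. Choose $K$ so that $b=K-|x|^{p/(p-1)}\ge V_0$ in $B_1$. If $V_{k-1}\le b$, then $-\Delta_pV_k=\rho\le-\Delta_pb$ on $\{V_k>b\}$, so $V_k\le b$. Thus $0\le V_k\le K$ for all $k$. By \eqref{eq:c1a}, $|\nabla h_k|\le C/\rho$ on $\{d>2\rho\}$.

We first show that $V_k$ approaches $U$ geometrically. Let $w=V_k-U$, $H_k=H(w)$ and $D_k=\int h_k^2|\nabla V_k|^{p-2}$. Testing \eqref{eq:implicit} with $V_{k-1}-V_k$ and using convexity, we get
\[
D_k\le H_{k-1}-H_k+C\rho.
\]
Lemma \ref{le:poincare}, the inequalities of H\"older and Poincar\'e, and \eqref{eq:equiv} give
\[
\int|\nabla V_k|^{p-2}w^2\le C\int g^{p-2}w^2+C\|\nabla w\|_p^{p-2}\|w\|_p^2\le CH_k.
\]
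Hence testing with $w$ yields $H_k\le C(D_kH_k)^{1/2}+C\rho$. It follows that $H_k\le C(H_{k-1}-H_k)+C\rho$, that is,
\[
H_k\le\theta H_{k-1}+C\rho\qquad\text{with }\theta=\theta(n,p)<1.
\]
Since $H_0\le C\rho^{-p}$, we have $H_m\le C\rho$ for some $m\le C\log(1/\rho)$. By Morrey's inequality, $V_m\le U+C\rho^{1/p}$.

Next we compare the iterates with $W_k=\check V_k+C_2\rho^\gamma$. Let $j_0=\lceil\eps^{-2}\rceil$. For small $\rho$ we have $V_0\ge F+C_1(d^\gamma-\rho^\gamma)$. If $C_2$ is large, Lemma \ref{le:bdry} and \eqref{eq:layer} give, for $j\ge j_0$,
\[
u_j\le W_0\quad\text{everywhere},\qquad u_j\le W_k\quad\text{on }\{d\le4\rho\}.
\]
If $d(x)>4\rho$ and $k\geq1$, we apply Lemma \ref{le:touch} to $V_k$. Since $h_k(y)\ge W_{k-1}(x)-W_k(x)$, it gives
\[
\M W_k+\tau W_{k-1}\le(1+\tau)W_k\quad\text{on }\{d>4\rho\}.
\]
A double induction, in the manner of \cite{CL}, now shows that
\begin{equation}\label{eq:double}
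u_{j_0+i}\le W_k+2^k(1+\tau/2)^{-i}\qquad\text{for all }i,k\ge0.
\end{equation}
Indeed, this is clear if $i=0$, if $k=0$, or where $d\le4\rho$. Otherwise the cases $(i-1,k)$ and $(i,k-1)$ give
\begin{align*}
(1+\tau)u_{j_0+i}&=\M u_{j_0+i-1}+\tau u_{j_0+i}\\
&\le\M W_k+\tau W_{k-1}+(1+\tau)2^k(1+\tau/2)^{-i}.
\end{align*}

Taking $k=m$ in \eqref{eq:double}, we obtain $u_j\le U+C\rho^{\min\{\gamma,1/p\}}$ for $j\ge C_3\eps^{-2}\log(1/\rho)$. Choose $\rho=\max\{\eps^{1/N},e^{-j\eps^2/C_3}\}$. If this number is not small, the claim is trivial. The lower bound follows by considering $1-u_0$ and $1-F$, and the bound for $u-U$ by letting $j\to\infty$.
\end{proof}

\section{Algebraic rate for $p\le n$}

In this section $2<p\le n$, and
\[
\lambda=\frac{p-1}{p-2}\quad\text{if }p<2+\frac2{n-2},\qquad\lambda=\frac p{2(p-2)}\quad\text{otherwise}.
\]

\subsection{The upper bound}

\begin{theorem}\label{th:alg}
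Let $\Om\subset B_1$ satisfy the exterior ball condition with radius $r_0$. If $t=j\eps^2\ge2$, then
\[
\|u_j-U\|_\infty+\|u_j-u\|_\infty\le Ct^{-\lambda}(\log t)^{1+\lambda}+C'\eps^\kappa.
\]
Here $C$ and $\kappa>0$ depend only on $n$ and $p$, and $C'$ also on $r_0$.
\end{theorem}

We need a substitute for Lemma \ref{le:poincare}. Let $s=1/(\lambda(p-2))$, so that $s=1/(p-1)$ in the first case above and $s=2/p$ in the second.

\begin{lemma}\label{le:weak}
There is $b>0$ such that, if $\zeta\in W^{1,p}_0(\Om)$, $0\le\zeta\le1$ and $A=\{\zeta=1\}$, then
\[
\int_Ag^{p-2}\le C\,\E(\zeta)^{1-s}\,\PP(\zeta)^s\,|A|^b.
\]
\end{lemma}

\begin{proof}
Write $\E=\E(\zeta)$ and $\PP=\PP(\zeta)$. Testing $\Delta_pU=0$ with $\zeta^2U$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:hardy}
\int g^p\zeta^2\le2\int g^{p-1}\zeta|\nabla\zeta|\le4\E.
\end{equation}
So we may assume that $\E,\PP>0$. For a fixed $\theta\in(0,p/n)$, the Sobolev inequality gives
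\begin{equation}\label{eq:sob}
|\{f\ge1\}|^{1-\theta}\le C\PP(f),\qquad f\in W^{1,p}_0(\Om).
\end{equation}
If $s=2/p$, the claim follows from $\int_Ag^{p-2}\le(4\E)^{1-2/p}|A|^{2/p}$ and \eqref{eq:sob}.

Let $s=1/(p-1)$. The condition on $p$ says that $2/n>1-s$, so we can choose $\theta$ with $b:=2\theta/p-(1-s)>0$. For an interval $I$ we test with $\zeta^2|I\cap(-\infty,U)|$, a truncation as in \cite{BG}. By \eqref{eq:hardy},
\begin{equation}\label{eq:window}
\int_{\{U\in I\}}g^p\zeta^2\le4|I|\E.
\end{equation}
Define a measure of mass $\PP$ on $\R$ by $\mu(I)=\int_{\{U\in I\}}|\nabla\zeta|^p$, and let
\[
r(a)=\inf\{r>0:\ r^{p-1}\mu([a-r,a+r])\ge\E\}.
\]
This function is finite, $1$-Lipschitz and bounded away from zero. The interval $J(a)=[a-r(a),a+r(a)]$ satisfies
\begin{equation}\label{eq:stop}
\mu(\operatorname{int}J(a))\le\E\,r(a)^{1-p}\le\mu(J(a)).
\end{equation}
Let $a_0=0$, $r_i=r(a_i)$ and $a_{i+1}=a_i+r_i/2$, stopping at the first $a_k>1$. For $i<k$ put
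\[
A_i=A\cap\{a_i\le U<a_{i+1}\},\qquad\mu_i=\E\,r_i^{1-p}.
\]

We claim that $\sum_i\mu_i\le C\PP$. Select points $c_1,c_2,\ldots$ in $[0,a_k]$ as follows. Among the points $a$ for which $J(a)$ misses the intervals already selected, take one where $r$ is at most twice its infimum over these points. The process ends after finitely many steps. For $a\in[0,a_k]$, the first $J(c_l)$ that meets $J(a)$ has $r(c_l)\le2r(a)$, and so $5r(a)\ge r(c_l)+|a-c_l|$. Since the intervals $J(c_l)$ are disjoint, \eqref{eq:stop} gives
\[
\sum_ir_i^{1-p}\le C\int_0^{a_k}r(a)^{-p}\,da\le C\sum_lr(c_l)^{1-p}\le C\PP/\E,
\]
as claimed.

Apply \eqref{eq:sob} to $f=\zeta\,(2-2|U-a_i|/r_i)_+$. By \eqref{eq:window} and \eqref{eq:stop}, $|A_i|^{1-\theta}\le C\mu_i$. H\"older's inequality and \eqref{eq:window} now give
\[
\int_{A_i}g^{p-2}\le C(r_i\E)^{1-2/p}\mu_i^{2/p}|A_i|^{2\theta/p}=C\,\E^{1-s}\mu_i^s|A_i|^{1-s+b}.
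\]
We sum over $i$ and use H\"older's inequality once more.
\end{proof}

\begin{lemma}\label{le:sup}
There is $c_1>0$ with the following property. Let $0<\delta\le1/2$ and $0<\rho\le c_1\delta^{p-1}$. If $V\in F+W^{1,p}_0(\Om)$ solves \eqref{eq:pde} with the constant $h=c_1\delta^{1+1/\lambda}$, then
\[
0\le V-U\le C\delta\log(1/\delta).
\]
\end{lemma}

\begin{proof}
By comparison, $w=V-U\ge0$. Let $A_k=\{x\in\Om:w\ge k\}$ and
\[
m(k)=\int_{A_k}\big(h|\nabla V|^{p-2}+\rho\big).
\]
Testing with $w$ shows that $\PP(w)\le C$, and hence $m(0)\le C$. For $\eta>0$, testing with $\zeta=\min\{(w-k)_+/\eta,1\}$ gives
\[
\eta\,\E(\zeta)+\eta^{p-1}\PP(\zeta)\le Cm(k).
\]
Write $A=A_{k+\eta}$. From \eqref{eq:sob} and Lemma \ref{le:weak} we obtain
\[
|A|\le C\eta^{1-p}m(k)|A|^\theta,\qquad\int_Ag^{p-2}\le C\eta^{-1-1/\lambda}m(k)|A|^b.
\]
Using the bounds for $\PP(\zeta)$ and $|A|$ with $\eta$ replaced by its dyadic multiples, we also get
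\begin{align*}
\int_A|\nabla w|^{p-2}&\le\sum_{i\ge0}\Big(\int_{\{k<w<k+2^{i+1}\eta\}}|\nabla w|^p\Big)^{1-2/p}|A_{k+2^i\eta}|^{2/p}\\
&\le C\eta^{-1}m(k)|A|^{2\theta/p}.
\end{align*}
Note that $1+1/\lambda\le p-1$. After decreasing $b$, it follows that
\[
m(k+\eta)\le Cc_1(\delta/\eta)^{p-1}|A_{k+\eta}|^b\,m(k)\qquad\text{for }\eta\le\delta.
\]
If $c_1$ is small, then $m(k+\delta)\le m(k)/2$. Given a constant $c_2>0$, we therefore have $m(k_0)\le c_2\delta^{p-1}$ for some $k_0\le C\delta\log(1/\delta)$. Let $k_{i+1}=k_i+2^{-i}\delta$ and $y_i=\delta^{1-p}m(k_i)$. Since $|A|\le C\eta^{1-p}m(k)$, we have $y_{i+1}\le C^{i+1}y_i^{1+b}$. If $c_2$ is small, $y_i\to0$. Thus $|A_{k_0+2\delta}|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alg}]
We may assume that $\rho=\eps^{1/N}$ is small. For $j\ge\eps^{-2}$ let
\[
e_j=\sup(u_j-\check U-C_0'\rho^\gamma)_+\le1.
\]
Let $\delta$, $h$ and $V$ be as in Lemma \ref{le:sup}, and put $W=\check V+C_0'\rho^\gamma$. By \eqref{eq:layer}, $u_j\le W$ on $\{d\le4\rho\}$. By Lemma \ref{le:touch}, $\M W\le W-\tau h$ elsewhere. Induction gives $u_{j+m}\le W+(e_j-m\tau h)_+$, and so
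\[
e_{j+m}\le\big(e_j-c_1m\tau\delta^{1+1/\lambda}\big)_++C\delta\log(1/\delta).
\]
We use this with $\delta=2^{-1},\dots,2^{-i}$ in turn. As long as $\rho\le c_12^{-i(p-1)}$, we obtain
\[
e_j\le Ci\,2^{-i}\qquad\text{for}\quad j\eps^2\ge Ci\,2^{i/\lambda}.
\]
The largest $i$ allowed by these two conditions gives
\[
e_j\le Ct^{-\lambda}(\log t)^{1+\lambda}+C\rho^{1/p},
\]
and this is trivial if no $i$ is allowed. Since $\check U\le U$, we have bounded $u_j-U$ from above. The rest follows by symmetry and by letting $j\to\infty$.
\end{proof}

\subsection{A domain with slow convergence}

When $p\le n$, a very small hole in the domain is rarely hit, but it still determines the direction in which the players pull. A ring of such holes holds the token for a long time.

\begin{theorem}\label{th:slow}
Let $2<p\le n$. For every large $t$ there are a smooth domain $\Om\subset B_1$, a $1$-Lipschitz function $F$ and a function $u_0$ as above such that, with $j=\lfloor t\eps^{-2}\rfloor$,
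\[
\liminf_{\eps\to0}\|u_j-u\|_\infty\ge t^{-\frac{p-1}{p-2}}(\log t)^{-C}.
\]
\end{theorem}

\begin{proof}
We normalize the data at the end. Let $M$ be a large integer, $r=1/(40M)$, and
\[
z_i=\tfrac14\big(\cos(i\pi/M),\sin(i\pi/M),0,\dots,0\big),\qquad i=1,\dots,2M.
\]
These points are at least $20r$ apart. For $0<\sigma\le r/2$ set
\[
\Om=B_1\setminus\bigcup_i\overline B_\sigma(z_i),\qquad F=\sum_i(-1)^i\min\{1,(3-|x-z_i|/r)_+\}.
\]
By odd symmetry, $U$ vanishes on the hyperplanes that bisect consecutive points $z_i$. The energy $E=\int_\Om g^p$ is $2M$ times the $p$-capacity of a hole relative to its sector of $B_1$. It is continuous in $\sigma$ and is at least $cM^{-n}$ for $\sigma=r/2$. It tends to $0$ with $\sigma$, because $p\le n$.

Let $1/2\le a<a+\ell\le1$. We use the Caccioppoli inequality, and then the Poincar\'e inequality on the circular arcs between the hyperplanes, to get
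\[
\int_{B_1\setminus B_{a+\ell}}g^p\le C\ell^{-p}\int_{B_{a+\ell}\setminus B_a}|U|^p\le C(\ell M)^{-p}\int_{B_1\setminus B_a}g^p.
\]
Iterating with $\ell$ a large multiple of $1/M$, we find $\int_{B_1\setminus B_{3/4}}g^p\le2e^{-c_0M}E$. Now fix $\sigma$ and $\delta$ by
\[
E=e^{-c_0M(p-2)/p}=\delta^{p-2}.
\]
By H\"older's inequality, $\int_{B_1\setminus B_{3/4}}g^{p-2}\le CE$. Let $\zeta=(1-U^2)\chi$, where $\chi$ is a fixed cutoff function for $B_{3/4}$ in $B_1$. Then $\zeta\in W^{1,p}_0(\Om)$, $\E(\zeta)\le CE$ and $\PP(\zeta)\le C$. By \eqref{eq:equiv},
\begin{equation}\label{eq:cheap}
H(2\delta\zeta)\le C\delta^p.
\end{equation}

We have $E=\int g^{p-2}\nabla U\cdot\nabla F$ and $\int|\nabla F|\le C$. So $g(x_0)^{p-1}\ge cE$ at some point $x_0$ with $2r\le|x_0-z_i|\le3r$. Let $B=B_{r/2}(x_0)$, and note that $3B\subset\Om$. The local gradient bound $g(x_0)^q\le C_q\fint_Bg^q$ for $p$-harmonic functions holds for every $q>0$ (see \cite[Theorem 4.1]{Sa}). Hence
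\begin{equation}\label{eq:mass}
\int_Bg^{p-2}\ge cM^{-n}E^{\frac{p-2}{p-1}}.
\end{equation}
Also $\sup_{2B}|U|\le Cr^{-n/p}\|U\|_p\le C(M^nE)^{1/p}\le1/2$ for large $M$. Thus $\zeta\ge3/4$ in $2B$.

Let $\mu=C_1M^nE^{1/(p-1)}$ with a large constant $C_1$. For large $M$ we have $\mu\le1$. Let $\eta$ be a cutoff function for $B$ in $2B$, and let $0<\rho\le\delta^p$. Take $w\in W^{1,p}_0(\Om)$ such that $W=U+w$ solves
\[
-\Delta_pW=\delta\mu\,\eta\min\{1,(2-w/\delta)_+\}\,|\nabla W|^{p-2}-\rho.
\]
By comparison, $-C\le w\le2\delta$. We claim that $\sup w>\delta$. If not, then $w-2\delta\zeta\le-\delta/2$ in $2B$. Testing with $w-2\delta\zeta$ and using convexity, we get
\[
H(w)-H(2\delta\zeta)\le-\frac{\delta^2\mu}2\int_B|\nabla W|^{p-2}+C\rho.
\]
By \eqref{eq:cheap}, this gives $\PP(w)\le C\delta^p$ and $\int_B|\nabla W|^{p-2}\le CE/\mu$. Hence $\int_Bg^{p-2}\le CE/\mu$, which contradicts \eqref{eq:mass} if $C_1$ is large.

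Let $u_0=3$ in $\Om$, $\rho=\eps^{1/N}$ and $\hat W(x)=\sup_{\overline B_\rho(x)}W$. For small $\eps$, Lemma \ref{le:touch} applies to $-W$ and gives
\[
\M\hat W\ge\hat W-\tau\delta\mu\quad\text{on }\{d>4\rho\}.
\]
In $\Om\setminus\overline{2B}$ the function $W$ is $p$-subharmonic. So it lies below the $p$-harmonic function with values $F$ on $\partial\Om$ and $3$ on $\partial(2B)$, which is continuous up to the boundary and independent of $\rho$. Moreover $u_j\ge u$, and $u\to U$ uniformly as $\eps\to0$ by Theorem \ref{th:alg}. Thus $u_j\ge\hat W-o(1)$ on $\{d\le4\rho\}$, uniformly in $j$. Since $\hat W\le3$, induction gives
\[
u_j\ge\hat W-j\tau\delta\mu-o(1)\quad\text{everywhere}.
\]
Therefore $\sup(u_j-u)\ge\delta/2-o(1)$ whenever $j\eps^2\le1/\mu$.

Given $t$, choose the least large $M$ for which $1/\mu\ge t$. Then $\mu\simeq1/t$, $M\simeq\log t$ and $\delta\simeq(\mu M^{-n})^{(p-1)/(p-2)}$. The map $v\mapsto(v+1)/(40M)$ normalizes the data at the cost of one more logarithm.
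\end{proof}

\end{document}
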